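\documentclass[10pt]{amsart}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\begin{document}
\title[Smooth orbit closures and parabolic induction]{Smooth closures of $K$-orbits and irreducibility of parabolic induction for $SU^*(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that an irreducible Harish-Chandra module $L$ for $GL(n,\mathbb H)$ with regular integral infinitesimal character has smooth support in the flag variety if and only if the induced module $L\times L$ for $GL(2n,\mathbb H)$ is irreducible. We also show that for $GL(n,\mathbb R)$ the irreducibility of $L\times L$ forces every coefficient in the character formula of such an $L$ to be $0$ or $\pm1$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G_0$ be a real reductive group and $K$ the complexification of a maximal compact subgroup. An irreducible Harish-Chandra module $L$ with regular integral infinitesimal character is supported on the closure of a $K$-orbit in the flag variety, and the singularities there govern its character \cite{LV83,V83}. For $SU^*(2n)$, or equivalently for $GL(n,\mathbb H)=SU^*(2n)\times\mathbb R_{>0}$, McGovern described the smooth closures by seventeen forbidden patterns \cite{M11}. In this paper we show that these patterns also answer a question about induction: the support of $L$ is smooth exactly when the module $L\times L$ for $GL(2n,\mathbb H)$, parabolically induced from $L\boxtimes L$, is irreducible.

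Reducible squares were discovered by Leclerc \cite{L03}. For $p$-adic general linear groups and regular multisegments, Lapid and M\'\i nguez proved that irreducibility of the square is equivalent to a smoothness condition on a Schubert variety \cite{LM18}. See \cite{LM26,LS26} for later work in that setting and \cite{CW23} for the transfer of irreducibility questions to $GL(n,\mathbb C)$. Over $\mathbb R$ and $\mathbb H$ the square is irreducible if $L$ is unitary \cite{V86,BR10}, but we know of no earlier criterion in terms of the support.

To pass from smoothness to irreducibility we adapt an inductive step from \cite{LM18}. In the other direction that paper reduces to explicit families of examples, whereas our argument has no cases and applies to $GL(n,\mathbb R)$ as well. As in \cite{KKKO15,LM18}, if $L\times L$ is irreducible then the leading term of the standard intertwining operator is a scalar. We show, in effect, that this operator interchanges the two factors in the tensor square of each intersection cohomology stalk. A scalar can do so only if the stalk has dimension at most one.

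\section{Preliminaries}
Let $D$ be $\mathbb R$ or $\mathbb H$. The complexification of $GL(n,D)$ is $GL(N,\mathbb C)$, with $N=n$ or $2n$, and $K$ is $O(N,\mathbb C)$ or $Sp(N,\mathbb C)$. By a module we mean a Harish-Chandra module of finite length for some $GL(n,D)$. We write $X\times Y$ for normalized induction from the block upper triangular subgroup. This product is associative, exact and faithful in each variable, compatible with contragredients, and commutative on Grothendieck groups. A generalized infinitesimal character is a multiset of $N$ numbers, its \emph{entries}, and is regular when they are distinct. Twisting by $|\det|^s$ adds $s$ to each entry, so in the integral case we take the entries to be integers. The \emph{hull} of a set of modules is the triangulated subcategory that they generate in the bounded derived category of modules.

For integers $a>b$ let $\delta(a,b)$ be the irreducible essentially square-integrable module for $GL(2,\mathbb R)$ or $\mathbb H^\times$ with entries $a,b$. Its \emph{points} are $(a,b)$ and $(b,a)$. If $D=\mathbb R$ we also use the two characters $t^a\operatorname{sgn}(t)^\epsilon$ of $\mathbb R^\times$, each with the single entry $a$ and the single point $(a,a)$. We call all these modules \emph{segments}. The \emph{center} of a segment is the average of its entries. Write $\delta\prec\delta'$ if some point of $\delta$ is strictly smaller in both coordinates than some point of $\delta'$. A \emph{parameter} $m$ is a finite multiset of segments, written additively. We set $h(m)=\sum(p-q)^2$, summing over the points $(p,q)$ of all its segments. We need four groups of known facts.

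\smallskip\noindent
(P1) \emph{The Langlands classification} \cite[IV.4]{BW00}, \cite{BR10}. Let $I(m)$ be the product of the segments of $m$ in order of weakly increasing center, and $I'(m)$ the product in the reverse order. Then $I(m)$ has a unique irreducible submodule $L(m)$, which has multiplicity one and is the unique irreducible quotient of $I'(m)$. Every other composition factor $L(m')$ has a Langlands exponent of smaller norm, which here means $h(m')>h(m)$. Each irreducible module with integer entries is $L(m)$ for a unique $m$. In particular,
\begin{equation}\label{both}
\text{a nonzero submodule of $I(m)$ which is also a quotient of $I'(m)$ is $L(m)$.}
\end{equation}
Two segments incomparable under $\prec$ span nested intervals, so their sum maximizes $h$ among parameters with the same entries. Their product is therefore irreducible and independent of the order. Thus $I(m)$ may be formed in any order extending $\prec$, and $I'(m)$ in the reverse of any such order.

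\smallskip\noindent
(P2) \emph{Localization} \cite{BB81,V83,LV83,HMSW87,BL95}. Fix entries $\lambda=(\lambda_1>\cdots>\lambda_N)$. The points of a parameter $m$ with these entries are the $(\lambda_i,\lambda_{w(i)})$ for an involution $w\in S_N$, which has no fixed points if $D=\mathbb H$. Such involutions index the $K$-orbits $\mathcal O_w$, and $\mathcal O_v\subset\bar{\mathcal O}_w$ if and only if $v\ge w$ in the Bruhat order \cite{RS90}. The parameters giving $w$ correspond to the irreducible equivariant local systems on $\mathcal O_w$. The modules $I(m)$ and $L(m)$ are the global sections of the $*$-extension and the minimal extension of the local system. Write $m'<m$ if the orbit of $m'$ lies in the boundary of that of $m$. This implies $h(m')>h(m)$, by the rearrangement inequality. We have the following.
\begin{itemize}
\item[(a)] Every composition factor $L(m')\ne L(m)$ of $I(m)$ has $m'<m$.
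\item[(b)] $\operatorname{Ext}^i(L(m'),I(m))=0$ for all $i$ unless $m=m'$ or $m<m'$.
\item[(c)] There is a $\mathbb C$-linear cohomological functor $\Phi_m$, from the bounded derived category of modules to graded vector spaces, such that $\Phi_m(I(m'))=0$ for $m'\ne m$ and $\Phi_m(I(m))$ is $\mathbb C$ in degree $0$.
\item[(d)] The coefficient of $[I(x)]$ in $[L(m)]$ is $\pm P_{x,m}(1)$, where $P_{x,m}$ is the Kazhdan--Lusztig--Vogan polynomial.
\end{itemize}
In (b) one may work either with all $(\mathfrak g,K)$-modules or with those of finite length, by the Artin--Rees lemma for the center of $U(\mathfrak g)$. In (c) one takes $\mathfrak n$-homology for a Borel subalgebra in the orbit of $m$, passes to the generalized weight space and isotypic component specified by $m$, and shifts degrees. On $I(m')$ this computes an isotypic component of the derived fiber of the localization, and a $*$-extension has no such fiber off its own orbit.

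\smallskip\noindent
(P3) \emph{Translation} \cite{SV80}, \cite[Chapters 7, 8]{V81}. An order-preserving relabelling of the distinct entries is realized by an equivalence of categories, which acts on $I(m)$ and $L(m)$ by relabelling $m$. Since $[I(m)\times I(m')]=[I(m+m')]$, the composition factors of products of irreducible modules are relabelled in the same way.

Let $f_a$ be the functor of tensoring with $\mathbb C^N$ and taking the summand in which one entry $a$ has become $a+1$. Let $e_a$ be its two-sided adjoint, defined by $(\mathbb C^N)^*$. Both are exact. The module $f_a(X\times Y)$ has a two-step filtration with quotients $f_aX\times Y$ and $X\times f_aY$, and likewise for $e_a$. If a segment has the entry $a$ but not $a+1$, then $f_a$ raises that entry and $e_a$ lowers it again.

\smallskip\noindent
(P4) \emph{Intertwining operators.} For modules $X,Y$ there is the standard operator
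$$R_{X,Y}(s):X|\det|^s\times Y\longrightarrow Y\times X|\det|^s .$$
In the compact picture it is a meromorphic family of maps between fixed spaces, with a pole of finite order at $0$. It is natural in $X$ and $Y$, and it is not identically zero if $X,Y\ne0$. Naturality and nonvanishing follow from the integral defining it for $\operatorname{Re}s\gg0$. The continuation is given by \cite{KS80} for principal series, where the polar hyperplanes are transverse to the $s$-direction. It passes to derivatives in the parameters and to subquotients, and every module is a subquotient of a finite sum of such derivatives \cite{DS04}.

\smallskip
Now let $D=\mathbb H$. For fixed $\lambda$ an involution $w$ without fixed points comes from a single parameter $m_w$, and we put $L_w=L(m_w)$. Call $i$ \emph{good} for $w$ if $w(i)<w(i+1)$ or $w(i)=i+1$. In this case $\bar{\mathcal O}_w$ is a union of fibers of the map forgetting the $i$th subspace, so the $i$th simple root lies in the $\tau$-invariant of $L_w$. Hence
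\begin{equation}\label{tau}
e_aL_w=f_aL_w=0\quad\text{if $i$ is good and }(\lambda_i,\lambda_{i+1})=(a+1,a).
\end{equation}

We regard $w$ as a set of arcs joining $i$ to $w(i)$. It includes a pattern if some of its arcs form that pattern once their endpoints are renumbered in order. By \cite[Theorems 1 and 2]{M11}, the closure $\bar{\mathcal O}_w$ is smooth if and only if it is rationally smooth, and this holds if and only if $w$ avoids the \emph{bad patterns}
\begin{gather*}
351624,\ 64827153,\ 57681324,\ 53281764,\ 43218765,\ 65872143,\\
21654387,\ 21563487,\ 34127856,\ 43217856,\ 34128765,\ 36154287,\\
21754836,\ 63287154,\ 54821763,\ 46513287,\ 21768435.
\end{gather*}
This list is stable under the reflection $w\mapsto w^*=w_0ww_0$, where $w_0$ is the longest permutation. Rational smoothness means that $P_{m_v,m_w}=1$ for all $v\ge w$. These polynomials have nonnegative coefficients and constant term $1$, so it is enough to test their values at $1$.

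\section{Main result}
Throughout this section $D=\mathbb H$. We first extract from pattern avoidance an arc that can be removed. The following lemma is an analogue of one of Gasharov for smooth permutations \cite{G98}, and is close to the induction in \cite{M11}.

\begin{lemma}\label{comb}
If $w$ avoids the bad patterns, then for $v=w$ or $v=w^*$ every $i$ with $v(1)\le i<N$ is good for $v$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for both $w$ and $w^*$. Put $k=w(1)$ and $l=w(N)$, and choose $i\ge k$ not good for $w$. Since $w(k)=1$ we have $k<i<N$. In particular the arcs $(1,k)$ and $(l,N)$ are distinct. The indices $k,l$ divide the remaining indices between $1$ and $N$ into three possibly empty intervals $S_1<S_2<S_3$. Say that an arc has type $pq$ if its ends lie in $S_p$ and $S_q$. The table lists configurations of further arcs, together with a bad pattern that each forces in $w$.

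\medskip
\begin{center}
\begin{tabular}{|c|c|c|}\hline
position & further arcs & bad pattern\\ \hline
$l<k$ & 13, 13 nested & 57681324\\ \hline
$l<k$ & 11, 33 & 53281764\\ \hline
$l<k$ & 11, 23 & 63287154\\ \hline
$l<k$ & 12, 33 & 54821763\\ \hline
$l<k$ & 12, 23 & 64827153 or 65872143\\ \hline
$k<l$ & 13 & 351624\\ \hline
$k<l$ & 11, 33 & 43218765\\ \hline
$k<l$ & 11, 23 & 43217856\\ \hline
$k<l$ & 12, 33 & 34128765\\ \hline
$k<l$ & 12, 23 & 34127856 or 351624\\ \hline
$k<l$ & 12, 12 nested & 46513287\\ \hline
$k<l$ & 12, 22 nested or crossing & 36154287 or 351624\\ \hline
$k<l$ & 22, 22 nested or crossing & 21654387 or 21563487\\ \hline
\end{tabular}
\end{center}
\medskip

Assume first that $l<k$. If there is no arc of type 23 or 33, then $w(S_3)\subset S_1$. Then $w(i)<l=w(N)$, so $i+1\ne N$, and $i,i+1$ lie on nested arcs of type 13. This is the first row. Hence there is an arc of type 23 or 33. The same reasoning for $w^*$ gives an arc of $w$ of type 11 or 12, and one of rows two through five applies.

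Now assume that $k<l$. Row six excludes arcs of type 13, so rows seven through ten show that $S_1$ or $S_3$ is empty. Replacing $w$ by $w^*$ if necessary, assume that $S_3$ is empty. Then $(N-1,N)$ is an arc, which forces $i,i+1\in S_2$. Since $w(i)>w(i+1)$, the two arcs through $i$ and $i+1$ are nested or crossing, and they are nested if both have type 12. One of the last three rows now gives a contradiction.
\end{proof}

\begin{lemma}\label{commute}
Let $k=w(1)$ and suppose that every $i$ with $k\le i<N$ is good for $w$. Then $\delta(\lambda_1,\lambda_k)\times L_w$ is irreducible.
\end{lemma}

\begin{proof}
By (P3) we may take the $\lambda_i$ to be consecutive integers. We show that $X_j=\delta(\lambda_1,\lambda_j)\times L_w$ is irreducible for $j=N,N-1,\ldots,k$. The segment $\delta_0=\delta(\lambda_1,\lambda_N)$ is incomparable with all the segments of $m_w$. So $X_N$ is a submodule of $I(m_w+\delta_0)$ and a quotient of $I'(m_w+\delta_0)$, and \eqref{both} applies.

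Suppose that $k\le j<N$ and that $X_{j+1}$ is irreducible, and put $a=\lambda_{j+1}$. Since $j\ge2$, (P3) and \eqref{tau} give $f_aX_{j+1}=X_j$ and $e_aX_j=X_{j+1}$. By the first equation and adjunction, $e_a$ kills no irreducible submodule or quotient of $X_j$. By the second, it kills all but one composition factor, counted with multiplicity. This one factor is therefore both the socle and the cosocle of $X_j$, so $X_j$ is irreducible.
\end{proof}

We can now prove our main result. One implication uses Theorem \ref{free}, which is established independently in the next section.

\begin{theorem}\label{main}
Let $L_w$ be an irreducible module for $GL(n,\mathbb H)$ with regular integral infinitesimal character. The following are equivalent:
\begin{enumerate}
\item[(i)] $\bar{\mathcal O}_w$ is smooth;
\item[(ii)] $w$ avoids the seventeen bad patterns;
\item[(iii)] the $r$-fold product $L_w^{\times r}$ is the irreducible module $L(rm_w)$ for every $r\ge1$;
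\item[(iv)] $L_w\times L_w$ is irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by \cite{M11}, and (iii) implies (iv). If (iv) holds, then Theorem \ref{free} and (P2)(d) give $P_{m_v,m_w}(1)\le1$ for all $v$. So $\bar{\mathcal O}_w$ is rationally smooth and hence smooth.

We deduce (iii) from (ii) by induction on $n$, the case $n=0$ being trivial. The contragredient of $L_w$ has involution $w^*$, so by Lemma \ref{comb} we may assume that the hypothesis of Lemma \ref{commute} holds. Put $\delta=\delta(\lambda_1,\lambda_{w(1)})$, write $m_w=m'+\delta$, and put $L=L_w$ and $L'=L(m')$. The involution of $m'$ again avoids the bad patterns, so $(L')^{\times r}=L(rm')$. By Lemma \ref{commute} we have $\delta\times L\cong L\times\delta$.

As $\delta$ contains the largest entry, (P1) gives
$$I(rm_w)=I(rm')\times\delta^{\times r},\qquad I'(rm_w)=\delta^{\times r}\times I'(rm').$$
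Taking $r=1$, we see that $L$ is a submodule of $L'\times\delta$ and a quotient of $\delta\times L'$. Hence
$$L^{\times r}\hookrightarrow L'\times\delta\times L^{\times(r-1)}\cong L'\times L^{\times(r-1)}\times\delta\hookrightarrow\cdots\hookrightarrow (L')^{\times r}\times\delta^{\times r}\hookrightarrow I(rm_w).$$
In the same way $L^{\times r}$ is a quotient of $\delta^{\times r}\times(L')^{\times r}$, and so of $I'(rm_w)$. Now (iii) follows from \eqref{both}.
\end{proof}

For example, of the fifteen irreducible modules for $GL(3,\mathbb H)$ with a given regular integral infinitesimal character, only $L_{351624}$ has a reducible square.

\section{Intertwining operators and the character formula}
We now let $D$ be either $\mathbb R$ or $\mathbb H$. Our first task is to compute the functors $\Phi_z$ on products of segments taken in the wrong order, and for this we need some linear algebra.

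A \emph{bifiltered space} is a finite-dimensional vector space with two finite increasing filtrations $(E_p)$, $(F_q)$ indexed by $\mathbb Z$. It has a basis adapted to both, and the multiset of bidegrees $(p,q)$ of such a basis determines it up to isomorphism. Subquotients carry the induced filtrations. Let $V(m)$ be the bifiltered space whose bidegrees are the points of the parameter $m$. Say that $V$ has \emph{type} $(\delta_1,\ldots,\delta_r)$ if there is a chain $0=U_0\subset\cdots\subset U_r=V$ with $U_i/U_{i-1}\cong V(\delta_i)$.

\begin{lemma}\label{linear}
\textup{(a)} If $V$ has type $(\delta_1,\ldots,\delta_r)$ and the centers of the $\delta_i$ weakly increase, then $V\cong V(\delta_1+\cdots+\delta_r)$.

\textup{(b)} Let $\delta+\delta'$ have distinct entries, and let $\delta$ have larger center than $\delta'$. If $u<\delta+\delta'$, then $V(u)$ has type $(\delta,\delta')$.

\textup{(c)} Let $x,y$ be parameters with the same distinct entries. If $U\subset V(x)\oplus V(x)$ is isomorphic to $V(y)$, then both $U$ and the quotient by $U$ are isomorphic to $V(x)$.
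\end{lemma}

\begin{proof}
(a) By induction $U=U_{r-1}$ is $V(\delta_1+\cdots+\delta_{r-1})$. Let $(p,q)$ be a point of $\delta_r$. Every bidegree $(p',q')$ of $U$ has $p'+q'\le p+q$, so $U=E_pU+F_qU$. The basis vector of $V/U$ of bidegree $(p,q)$ has a lift in $E_p$ and a lift in $F_q$. These differ by an element of $U$, so it has a lift in $E_p\cap F_q$. Such lifts split both filtrations.

(b) Regard the filtrations of $V(\delta)\oplus V(\delta')$ as complete flags $E,F$, and fix an adapted basis of each summand. Let $Z$ be the group of maps which add to each basis vector a combination of basis vectors of strictly larger degree in both filtrations. Then $ZF$ is the opposite Schubert cell through $F$. It meets every Schubert cell, taken relative to $E$, whose closure contains $F$. The involution of $u$ lies above that of $\delta+\delta'$ in the Bruhat order, so $V(u)$ is given by the flags $E,gF$ for some $g\in Z$. Comparing centers, we see that $g$ acts trivially on $V(\delta)$ and on the quotient by $V(\delta)$. The induced filtrations on these two spaces are therefore unchanged.

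(c) Write $V(x)\oplus V(x)=\bigoplus_{i=1}^NV_i$, where $V_i$ is a plane of bidegree $(p_i,q_i)$. Each $p_i$ occurs once as an $E$-degree of $U$, and each $q_i$ occurs once as an $F$-degree. Row reduction with respect to $E$ gives bases $v_i,v_i'$ of the $V_i$ such that $U$ has a basis
$$u_i=v_i+\sum_{p_j<p_i}c_{ij}v_j'.$$
The $F$-degree of $u_1\wedge\cdots\wedge u_N$ is the sum of the $F$-degrees of $U$, namely $\sum q_i$. In this product, the monomial obtained from $v_1\wedge\cdots\wedge v_N$ by replacing $v_i$ with $v_j'$ has coefficient $c_{ij}$. Hence $c_{ij}\ne0$ implies $q_j\le q_i$. The $u_i$ and $v_i'$ thus form an adapted basis, with both $u_i$ and $v_i'$ of bidegree $(p_i,q_i)$.
\end{proof}

\begin{lemma}\label{straighten}
Let $m=\delta_1+\cdots+\delta_r$ and $z$ be parameters with the same distinct entries. Assume either that $V(z)$ does not have type $\sigma=(\delta_1,\ldots,\delta_r)$ or that $h(z)\le h(m)$. Then $\Phi_z(\delta_1\times\cdots\times\delta_r)\cong\Phi_z(I(m))$.
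\end{lemma}

\begin{proof}
We use downward induction on $h(m)$ and then induction on the number of inversions among the centers. If there are no inversions, the product is $I(m)$. Otherwise $\sigma$ has consecutive terms $\delta,\delta'$ of which the first has the larger center. Let $\sigma'$ be obtained by interchanging them. For $u<\delta+\delta'$, let $\sigma_u$ be obtained by replacing them with the segments of $u$ in order of weakly increasing center. The sum $m_u$ of $\sigma_u$ has $h(m_u)>h(m)$.

By parts (a) and (b) of Lemma \ref{linear}, a space of type $\sigma'$ or $\sigma_u$ also has type $\sigma$. So whichever assumption holds for $\sigma$ also holds for $\sigma'$ and for each $\sigma_u$. Under either assumption $z\ne m_u$, because $V(m_u)$ has type $\sigma_u$ and $h(m_u)>h(m)$. By induction, $\Phi_z$ kills the product of each $\sigma_u$.

Consider the map $\delta\times\delta'\to\delta'\times\delta$ with image $L(\delta+\delta')$. By (P2)(a) its kernel and cokernel lie in the hull of the $I(u)$ with $u<\delta+\delta'$. It therefore induces an isomorphism between the values of $\Phi_z$ on the products of $\sigma$ and $\sigma'$, and the induction hypothesis applies to $\sigma'$.
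\end{proof}

Now take the entries $\lambda_1>\cdots>\lambda_N$ to be even, and fix a parameter $x$ with these entries. If $y$ has entries $\lambda$ and $A\subset\lambda$, let $y_A$ be obtained from $y$ by adding $1$ to the entries in $A$. The parameter $z=x+x_\lambda$ has distinct entries. On modules in which each $\lambda_i$ occurs twice as an entry, we define the cohomological functor
$$\Psi=\Phi_z\circ f_{\lambda_1}\circ\cdots\circ f_{\lambda_N}.$$

\begin{lemma}\label{kunneth}
Let $y,y'$ have entries $\lambda$. Then $\Psi(I(y)\times I(y'))$ is zero unless $y=y'=x$, in which case it is nonzero and concentrated in degree $0$.
\end{lemma}

\begin{proof}
By (P3), the module $f_{\lambda_1}\cdots f_{\lambda_N}(I(y)\times I(y'))$ has a filtration whose quotients are the $I(y_A)\times I(y'_{\lambda\setminus A})$ for $A\subset\lambda$. Put $m=y_A+y'_{\lambda\setminus A}$. We claim that
$$\Phi_z\bigl(I(y_A)\times I(y'_{\lambda\setminus A})\bigr)\cong\Phi_z(I(m)).$$
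By Lemmas \ref{linear}(a) and \ref{straighten}, it suffices to prove $h(z)\le h(m)$ whenever $V(z)$ has a subspace $V(y_A)$ with quotient $V(y'_{\lambda\setminus A})$.

Round all degrees down to even integers. Then $V(x)\oplus V(x)$ has a subspace $V(y)$ with quotient $V(y')$, so $y$ and $y'$ have the same points as $x$ by Lemma \ref{linear}(c). Since $m$ has distinct entries, its two points lying over a point $(p,q)$ of $x$ are either $(p,q),(p+1,q+1)$, as for $z$, or else $(p+1,q),(p,q+1)$. The second pair contributes $2$ more to $h$ than the first. This proves the claim.

So every quotient contributes only in degree $0$, and it contributes exactly when $m=z$. That equation forces $y+y'=2x$, and hence $y=y'=x$, since $y$ and $y'$ each have distinct entries. It does hold when $y=y'=x$ and $A=\emptyset$.
\end{proof}

\begin{theorem}\label{free}
Let $L$ be an irreducible module for $GL(n,\mathbb R)$ or $GL(n,\mathbb H)$ with regular integral infinitesimal character. If $L\times L$ is irreducible, then the coefficient of every $[I(x)]$ in $[L]$ is $0$, $1$, or $-1$.
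\end{theorem}

\begin{proof}
By (P3) we may take the entries $\lambda$ of $L$ to be even. Fix $x$ and define $\Psi$ as above. We first replace $L$ by a complex on whose square $\Psi$ is easy to compute.

List the parameters with entries $\lambda$ as $y_1,\ldots,y_t$, in such a way that $y_i<y_j$ implies $i<j$, and let $x=y_k$. Let $\mathcal C$ be the category of modules with composition factors among $L(y_1),\ldots,L(y_k)$. Let $\mathcal T$ be the hull of the $I(y_j)$ with $j>k$. By (P2)(b) there are no nonzero morphisms from the hull of $\mathcal C$ to $\mathcal T$. By (P2)(a) the two together generate the bounded derived category of modules with entries $\lambda$. They thus form a semiorthogonal decomposition. So there is a bounded complex $M$ of modules with entries $\lambda$, with cohomology in $\mathcal C$, and a chain map
$$\phi:M\longrightarrow L$$
whose cone lies in $\mathcal T$. Put $H=\bigoplus_iH^i(M)$. The coefficient of $[I(x)]$ in $[L]$ equals its coefficient in $[M]$, which is $\sum(-1)^i[H^i(M):L(x)]$. It is therefore enough to show that $[H:L(x)]\le1$.

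By Lemma \ref{kunneth}, $\Psi$ kills a product of two complexes with entries $\lambda$ as soon as one of them lies in the hull of the $I(y)$ with $y\ne x$. That hull contains $\mathcal T$, the $L(y_j)$ with $j<k$, and $I(x)/L(x)$. Hence for $X,Y\in\mathcal C$ the space $\Psi(X\times Y)$ is concentrated in degree $0$, and
\begin{equation}\label{exact}
\begin{gathered}
\text{$\Psi^0(X\times Y)$ is exact in each of $X,Y\in\mathcal C$,}\\
\text{and is nonzero if $L(x)$ occurs in both $X$ and $Y$.}
\end{gathered}
\end{equation}

Next we bring in the intertwining operator. Choose $c$ so that $s^cR_{X,Y}(s)$ is holomorphic at $0$ whenever $X,Y$ are among $L$ and the terms of $M$. By naturality the same is then true for their subquotients. Write $s^cR_{L,L}(s)=s^dU(s)$, where $U$ is holomorphic at $0$ and $U(0)\ne0$. Then $U(0)$ is an endomorphism of the irreducible module $L\times L$, so it is a scalar $\kappa\ne0$.

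Let $J=\mathbb C[s]/(s^{d+1})$, with $g\in GL(n,D)$ acting by $\exp(s\log|\det g|)$, and put $X_J=X\otimes J$. This is an iterated extension of copies of $X$. Reduction modulo $s$ gives a natural surjection $\rho:X_J\to X$, and multiplication by $s^d$ gives a natural injection $\iota:X\to X_J$. The Taylor expansion of $s^cR_{X,Y}(s)$ modulo $s^{d+1}$ is a homomorphism
$$B_{X,Y}:X_J\times Y\longrightarrow Y\times X_J,$$
natural in the modules under consideration. By our choice of $d$,
\begin{equation}\label{scalar}
B_{L,L}=\kappa\,(1\times\iota)\circ(\rho\times1).
\end{equation}

The maps $(-1)^{ij}B_{M^i,M^j}$ form a chain map $M_J\times M\to M\times M_J$. Because $\times$ is exact in each variable, these complexes have cohomology $H_J\times H$ and $H\times H_J$. The induced map $B$ between them is the sum of the maps $(-1)^{ij}B_{H^i(M),H^j(M)}$.

The cones of $\phi$ and $\phi_J$ lie in $\mathcal T$, and $\Psi$ is concentrated in degree $0$ on products of modules in $\mathcal C$. We thus get isomorphisms
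$$\Psi(L_J\times L)\cong\Psi(M_J\times M)\cong\Psi^0(H_J\times H),$$
the first induced by $\phi$ and the second by the hypercohomology spectral sequence. The same holds with $J$ attached to the second factor. By naturality these isomorphisms are compatible with both sides of \eqref{scalar}. Hence
\begin{equation}\label{flip}
\Psi^0(B)=\kappa\,\Psi^0\bigl((1\times\iota)\circ(\rho\times1)\bigr):\ \Psi^0(H_J\times H)\longrightarrow\Psi^0(H\times H_J).
\end{equation}

Suppose now that $[H:L(x)]\ge2$. Choose a graded submodule $H'\subset H$ such that $L(x)$ occurs in both $H'$ and $H''=H/H'$. Precompose \eqref{flip} with the map induced by $H'_J\times H\to H_J\times H$, and follow it with the map induced by $H\times H_J\to H\times H''_J$. The left side becomes zero, since by naturality $B$ carries $H'_J\times H$ into $H\times H'_J$. The right side becomes $\kappa$ times the value of $\Psi^0$ on the composite
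$$H'_J\times H\longrightarrow H'\times H''\longrightarrow H\times H''_J.$$
The first arrow is a product of two surjections in $\mathcal C$, and the second is a product of two injections. By \eqref{exact}, $\Psi^0$ turns this into a surjection onto a nonzero space followed by an injection. So the right side is nonzero, a contradiction.
\end{proof}

Theorem \ref{free} gives a reducible square already for a module of $GL(4,\mathbb R)$. Take $L=L(\delta(4,3)+\delta(2,1))$, whose support $\bar{\mathcal O}_{2143}$ consists of the flags with $V_1$ and $V_3^\perp$ isotropic. These two lines lie in a common isotropic plane. The two families of such planes give two smooth components of the support, each containing the closed orbit. So $[I(\delta(4,1)+\delta(3,2))]$ has coefficient $2$ in $[L]$, and $L\times L$ is reducible. Theorem \ref{main} shows that the converse of Theorem \ref{free} holds for $GL(n,\mathbb H)$. We do not know whether it holds for $GL(n,\mathbb R)$.

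\end{document}
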